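\pdfoutput=1
\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{Orlov's Theorem via Vector Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{lemmaa}{Lemma A}
\newtheorem*{lemmab}{Lemma B}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\BarC}{\mathrm{Bar}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that fully faithful functors between derived categories of smooth proper varieties are Fourier--Mukai transforms, by writing the kernel as a bar complex and computing its transform on vector bundles.
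\end{abstract}

\section{Introduction}

Orlov showed in \cite{Orl97} that fully faithful functors between derived categories of smooth projective varieties come from objects on the product. Olander \cite{Ola20}, building on ideas of Ballard and de Jong, weakened projectivity to properness. The purpose of this paper is to give a simpler proof of Olander's result:

\begin{thm}
Suppose $X$ and $Y$ are smooth proper varieties over a field $k$. Every $k$-linear, exact, fully faithful functor $F : D^b_{coh}(X) \to D^b_{coh}(Y)$ is isomorphic, as an exact functor, to
\begin{equation*}
\Phi_E(K) = \mathbf{R}pr_{2*}(\mathbf{L}pr_1^*K \otimes^{\mathbf{L}}_{\cO_{X \times Y}} E)
\end{equation*}
for some $E \in D^b_{coh}(X \times Y)$.
\end{thm}

The proof in \cite{Ola20} first shows that $F$ is bounded and uses Postnikov systems to build a kernel, which is known to give the right answer only on sheaves with $0$-dimensional support. It reaches all coherent sheaves by way of the adjoints provided by \cite{BV03}, spanning classes and Gabriel's theorem, and the kernel must then be corrected by an auto-equivalence. Peng's generalization to tame stacks \cite{Pen24} follows the same plan. For projective schemes there is a second method, due to Lunts and Orlov \cite{LO10} and developed by Canonaco and Stellari \cite{CS14}. It lifts $F$ to dg enhancements using Drinfeld quotients, and then obtains a kernel from To\"en's representability theorem \cite{Toe07}. None of these tools is needed below. Our proof has two steps.

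In Section 2, we define $E$ by a formula and check directly that $F$ and $\Phi_E$ are naturally isomorphic on vector bundles. From \cite{LO10} we take the idea of truncating Hom complexes which have no negative cohomology. The formula is the classical two-sided bar construction, familiar from derived Morita theory. The main point is that the \emph{underived} transform with kernel $E$ agrees with $F$ on vector bundles for formal reasons, and deriving it changes nothing because a \v{C}ech complex is a union of Koszul complexes.

In Section 3, we extend the isomorphism to the whole derived category. The mechanism is Orlov's \cite[Proposition 2.16]{Orl97}, with Olander's replacement of an ample sequence by the boundary divisors of an affine covering \cite[Section 4]{Ola20}; see also \cite[Section 3]{CS14} for a version for exact categories. We shorten the argument by filtering the derived category by complexes of vector bundles in degrees $[0,n]$, and characterizing the isomorphism at each stage by its compatibility with all maps to the previous stage. A single induction then suffices. The separate treatment of Ext classes, the second induction and the case distinction in \cite{Ola20} all disappear.

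Besides the projection formula, flat base change and \v{C}ech cohomology, we use three standard facts about a smooth variety (varieties are integral and separated). The complement of a non-empty affine open is the support of an effective Cartier divisor \cite[Tag 0BCW]{Stacks}. Every object of $D^b_{coh}$ is isomorphic to a bounded complex of vector bundles. Finally, as on any smooth $k$-scheme of finite type, the Ext groups between coherent sheaves vanish above a fixed degree.

\section{Writing Down a Kernel}

Let $X, Y, F$ be as in the Theorem. The goal of this section is Proposition 1.

Fix a covering of $X$ by non-empty affine opens $U_1, \dots, U_r$, and effective Cartier divisors $D_i$ with $U_i = X \setminus D_i$. If $D$ is an effective Cartier divisor on a Noetherian scheme and $j$ is the inclusion of its complement $U$, then $j_*\cO_U = \mathrm{colim}_m\, \cO(mD)$. Since cohomology commutes with filtered colimits, it follows that
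\begin{equation}\label{eq:colim}
\mathrm{colim}_m\, \Hom(B(-mD), K) = \Hom(B|_U, K|_U)
\end{equation}
for $B$ a vector bundle and $K \in D^b_{coh}$.

Let $\cV$ be a set of representatives for the isomorphism classes of vector bundles on $X$. For $B \in \cV$, represent $F(B)$ by a bounded below complex $I_B$ of injective quasi-coherent sheaves on $Y$. For $A, B \in \cV$, let
\begin{equation*}
\cC(A,B) = \tau_{\leq 0}\, \Hom^\bullet(I_A, I_B)
\end{equation*}
be the complex of $k$-vector spaces consisting of the maps of negative degree and the chain maps of degree $0$. These complexes are closed under composition, so they form a dg category $\cC$. Since $F$ is fully faithful, $\Hom^\bullet(I_A,I_B)$ has cohomology $\Ext^*(A,B)$, which vanishes in negative degrees. Passing to $H^0$ therefore gives surjective $k$-linear quasi-isomorphisms
\begin{equation*}
\pi : \cC(A,B) \to \Hom(A,B)
\end{equation*}
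which respect composition and identities.

Let $N$ be a right dg $\cC$-module, that is, a family of complexes of vector spaces $N(B)$ with an associative unital action $N(B) \otimes_k \cC(A,B) \to N(A)$. For $n \geq 0$, consider the following complex of sheaves on $Y$:
\begin{equation}\label{eq:bar}
\BarC_n(N) = \bigoplus_{B_0, \dots, B_n \in \cV} N(B_0) \otimes_k \cC(B_1,B_0) \otimes_k \cdots \otimes_k \cC(B_n,B_{n-1}) \otimes_k I_{B_n}.
\end{equation}
For $n \geq 1$, multiplying two adjacent factors (by the action, composition or evaluation) gives $n+1$ chain maps $\BarC_n(N) \to \BarC_{n-1}(N)$. Their alternating sums make $\BarC_\bullet(N)$ a double complex. We write $\BarC(N)$ for its total complex, formed using direct sums.

The same construction makes sense with the dual bundle $B_0^\vee$ in place of $N(B_0)$, if we let $c \in \cC(B_1,B_0)$ act by $\pi(c)^\vee : B_0^\vee \to B_1^\vee$. This is our kernel:
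\begin{equation}\label{eq:kernel}
E = \mathrm{Tot} \Big( n \mapsto \bigoplus_{B_0, \dots, B_n \in \cV} B_0^\vee \boxtimes \big( \cC(B_1,B_0) \otimes_k \cdots \otimes_k \cC(B_n,B_{n-1}) \otimes_k I_{B_n} \big) \Big).
\end{equation}
For the moment it is only an unbounded complex of quasi-coherent sheaves on $X \times Y$, so $\Phi_E$ takes values in $D_{qc}(Y)$. For a bounded complex $K$ of quasi-coherent sheaves on $X$, define the complex
\begin{equation*}
J(K) = pr_{2*}(pr_1^*K \otimes_{\cO_{X \times Y}} E),
\end{equation*}
where no functor is derived. The functor $J$ preserves shifts, cones, homotopies and filtered colimits.

\begin{lemma}\label{lem:underived}
For vector bundles $B$ on $X$, there are isomorphisms $J(B) \cong F(B)$ in $D_{qc}(Y)$, natural in $B$.
\end{lemma}

\begin{proof}
It is enough to treat $B \in \cV$. The functor $pr_{2*}$ commutes with direct sums, and
\begin{equation*}
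pr_{2*}\big((B_0^\vee \otimes B) \boxtimes M\big) = \Hom(B_0,B) \otimes_k M
\end{equation*}
for $M$ quasi-coherent on $Y$. Comparing \eqref{eq:bar} with \eqref{eq:kernel} gives the equality in
\begin{equation*}
J(B) = \BarC(\Hom(-,B)) \xleftarrow{\ \pi\ } \BarC(\cC(-,B)) \xrightarrow{\ \varepsilon\ } I_B.
\end{equation*}
Here $\varepsilon$ is evaluation on $\BarC_0$ and zero on the other $\BarC_n$. It is a quasi-isomorphism, because $x \mapsto \mathrm{id}_{I_B} \otimes x$ contracts the augmented bar complex. The left arrow is a quasi-isomorphism on each $\BarC_n$, as the tensor products are over a field. It is therefore one on each subcomplex $\mathrm{Tot}(\BarC_{\leq n})$, and hence on their union.

A morphism $f : B \to B'$ equals $\pi(c)$ for a chain map $c : I_B \to I_{B'}$ representing $F(f)$. Both arrows commute with the maps induced by $f$ and $c$, which proves naturality.
\end{proof}

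\begin{lemma}\label{lem:exact}
If $K$ is a bounded exact complex of vector bundles, then $J(K)$ is exact.
\end{lemma}

\begin{proof}
Suppose $K$ ends in degree $b$, and let $Z$ be the vector bundle $\ker(K^{b-1} \to K^b)$. Then $K$ is homotopy equivalent to the cone of the map of exact complexes
\begin{equation*}
[Z \to K^{b-1} \to K^b] \longrightarrow [\cdots \to K^{b-2} \to Z]
\end{equation*}
given by the identity of $Z$, which is placed in degree $b-1$ on both sides. By induction on the length, we may thus assume that $K$ is a short exact sequence $0 \to A \xrightarrow{f} B \xrightarrow{g} C \to 0$.

Let $\iota : B \to \mathrm{Cone}(f)$ and $q : \mathrm{Cone}(f) \to C$ be the canonical chain maps. We must show that $J(q)$ is an isomorphism in $D_{qc}(Y)$. By Lemma \ref{lem:underived} and the exactness of $F$, the maps $J(f), J(g)$ begin a distinguished triangle. So do $J(f), J(\iota)$. Hence there is an isomorphism $q' : J(\mathrm{Cone}(f)) \to J(C)$ with $q' J(\iota) = J(g) = J(q)J(\iota)$. The difference $J(q) - q'$ factors through an element of
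\begin{equation*}
\Hom(J(A)[1], J(C)) \cong \Hom(F(A)[1], F(C)) = \Ext^{-1}(A,C) = 0,
\end{equation*}
so $J(q) = q'$.
\end{proof}

\begin{lemma}\label{lem:derived}
For every vector bundle $B$, the canonical map $J(B) \to \Phi_E(B)$ is an isomorphism in $D_{qc}(Y)$.
\end{lemma}

\begin{proof}
Let $\cO_X \to \check{C}$ be the alternating \v{C}ech resolution for the covering $\{U_i\}$. The opens $U_i \times Y$ and their intersections are affine over $Y$. Their finite \v{C}ech complex therefore computes $\mathbf{R}pr_{2*}$ of any complex of quasi-coherent sheaves, bounded or not. So the map in question is $J(B) \to J(B \otimes \check{C})$.

Bounding the order of poles writes $\check{C}$ as the increasing union of the subcomplexes of vector bundles
\begin{equation*}
\check{C}_m = \Big[ \bigoplus_i \cO_X(mD_i) \to \bigoplus_{i<j} \cO_X(mD_i + mD_j) \to \cdots \to \cO_X(mD_1 + \cdots + mD_r) \Big].
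\end{equation*}
Up to a shift, the cone of $\cO_X \to \check{C}_m$ is the Koszul complex $\bigotimes_i [\cO_X \to \cO_X(mD_i)]$. This is exact, since its $i$th factor is contractible on $U_i$. By Lemma \ref{lem:exact}, $J(B) \to J(B \otimes \check{C}_m)$ is a quasi-isomorphism. Now take the colimit over $m$.
\end{proof}

It remains to see that $E$ is bounded and coherent. We use the familiar fact that the diagonal is a summand of a finite complex of box products (compare \cite{BV03}), and include its proof.

\begin{lemma}\label{lem:coherent}
$E$ belongs to $D^b_{coh}(X \times Y)$.
\end{lemma}

\begin{proof}
Using the projections from $X \times X \times Y$, define an exact functor $\Psi : D^b_{coh}(X \times X) \to D_{qc}(X \times Y)$ by
\begin{equation*}
\Psi(Q) = \mathbf{R}pr_{13*}(pr_{12}^*Q \otimes^{\mathbf{L}} pr_{23}^*E).
\end{equation*}
The projection formula and flat base change give $\Psi(\cO_\Delta) \cong E$, and $\Psi(A \boxtimes B) \cong A \boxtimes \Phi_E(B)$ for vector bundles $A, B$. The latter object lies in $D^b_{coh}$ by Lemmas \ref{lem:underived} and \ref{lem:derived}.

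A coherent sheaf on $X \times X$ is generated by finitely many sections on each affine open $U_i \times U_j$. By \eqref{eq:colim}, it is thus a quotient of a finite sum of line bundles $\cO_X(-mD_i) \boxtimes \cO_X(-mD_j)$. So for any $n$ there is an exact sequence
\begin{equation*}
0 \to Z \to Q_n \to \cdots \to Q_0 \to \cO_\Delta \to 0
\end{equation*}
in which each $Q_l$ is such a sum. For $n$ large we have $\Ext^{n+1}(\cO_\Delta, Z) = 0$, so $\cO_\Delta$ is a direct summand of $Q = [Q_n \to \cdots \to Q_0]$ in the derived category. Then $E$ is a direct summand of $\Psi(Q) \in D^b_{coh}(X \times Y)$.
\end{proof}

Lemmas \ref{lem:underived}, \ref{lem:derived} and \ref{lem:coherent} together give:

\begin{prop}\label{prop:kernel}
In the situation of the Theorem, the complex \eqref{eq:kernel} is an object of $D^b_{coh}(X \times Y)$, and the restrictions of $F$ and $\Phi_E$ to the category of vector bundles on $X$ are isomorphic functors.
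\end{prop}

\section{Fully Faithful Functors Agreeing on Vector Bundles}

Put $P_m = \bigoplus_i \cO_X(-mD_i)$. The sum of the inclusions is a map $P_m \to \cO_X$, which is surjective because the $U_i$ cover $X$. The next two lemmas are the forms of Lemmas B and C of \cite{Ola20} that we need.

\begin{lemmaa}
Let $B \to M$ be a morphism in $D^b_{coh}(X)$, where $B$ is a vector bundle and $\cH^0(M) = 0$. Then the composition $B \otimes P_m \to B \to M$ vanishes for all $m \gg 0$.
\end{lemmaa}

\begin{proof}
As $U_i$ is affine, $\Hom(B|_{U_i}, M|_{U_i}) = \Gamma(U_i, B^\vee \otimes \cH^0(M)) = 0$. Apply \eqref{eq:colim} to each $D_i$.
\end{proof}

\begin{lemmab}
Assume $\dim X > 0$. If $M$ is a coherent sheaf and $B$ a vector bundle, then $\Hom(M, B \otimes P_m) = 0$ for all $m \gg 0$.
\end{lemmab}

\begin{proof}
As $X$ is proper, the spaces $\Hom(M, B(-mD_i))$ are finite dimensional. They decrease with $m$, so we need only show that a map $f : M \to B$ lying in all of them is zero. Since $X$ is not affine, $D_i$ contains a point $x$. By Krull's intersection theorem, the image of $f$ has zero stalk at $x$. A coherent subsheaf of a vector bundle on an integral scheme with a zero stalk is zero.
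\end{proof}

\begin{prop}\label{prop:extend}
Let $F, G : D^b_{coh}(X) \to D^b_{coh}(Y)$ be exact functors, with $F$ fully faithful. Every isomorphism $\alpha$ between their restrictions to vector bundles extends to an isomorphism $F \to G$ of exact functors.
\end{prop}

\begin{proof}
If $\dim X = 0$, then $X$ is the spectrum of a field. Every $K$ is then functorially the sum of the $\cH^i(K)[-i]$, and we take $\alpha_K = \bigoplus_i \alpha_{\cH^i(K)}[-i]$. From now on let $\dim X > 0$.

Let $\cD_n \subset D^b_{coh}(X)$ be the full subcategory of objects isomorphic to a complex of vector bundles in degrees $[0,n]$. We are given $\alpha$ on $\cD_0$. Suppose $n \geq 1$ and $\alpha$ has been extended to a natural isomorphism on $\cD_{n-1}$. We will show that it extends to a unique natural transformation on $\cD_n$, and that this is an isomorphism.

Let $K \in \cD_n$. Say that $a : F(K) \to G(K)$ is \emph{compatible} with a morphism $u : K \to M$, where $M \in \cD_{n-1}$, if
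\begin{equation*}
G(u) \circ a = \alpha_M \circ F(u).
\end{equation*}
In that case $a$ is also compatible with every morphism from $K$ to an object of $\cD_{n-1}$ which factors through $u$.

\underline{Step 1:} Approximate $K$ by objects of $\cD_{n-1}$.

Represent $K$ by a complex of vector bundles $K^0 \to \cdots \to K^n$, and let $L_m$ be the cone of the composition $(K^n \otimes P_m)[-n] \to K^n[-n] \to K$. The last differential $K^{n-1} \oplus (K^n \otimes P_m) \to K^n$ of $L_m$ is surjective. Its kernel is therefore a vector bundle, and $L_m \in \cD_{n-1}$. We obtain distinguished triangles
\begin{equation*}
K \xrightarrow{u_m} L_m \longrightarrow R_m \xrightarrow{w_m} K[1], \qquad R_m = (K^n \otimes P_m)[1-n] \in \cD_{n-1}.
\end{equation*}
They have two properties:
\begin{itemize}
\item[(a)] Any morphism $K \to M$ with $M \in \cD_{n-1}$ factors through $u_m$ for all $m \gg 0$.
\item[(b)] For any $K' \in \cD_n$, composition with $G(u_m)$ is injective on $\Hom(F(K'), G(K))$ for all $m \gg 0$.
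\end{itemize}
Property (a) is Lemma A applied to $K^n \to K[n] \to M[n]$. For (b), the kernel is a quotient of
\begin{equation*}
\Hom(F(K'), G(R_m)[-1]) \cong \Hom(F(K'), F(R_m)[-1]) = \Hom(K'[n], K^n \otimes P_m).
\end{equation*}
The last group equals $\Hom(\cH^n(K'), K^n \otimes P_m)$, which vanishes for $m \gg 0$ by Lemma B.

\underline{Step 2:} There is exactly one map $\alpha_K : F(K) \to G(K)$ compatible with all morphisms from $K$ to objects of $\cD_{n-1}$, and it is an isomorphism.

The middle square below commutes by induction, so for each $m$ we can choose an isomorphism $a_m$ completing it to a morphism of triangles:
\begin{equation}\label{eq:triangles}
\begin{tikzcd}[column sep=large]
F(K) \ar[r, "F(u_m)"] \ar[d, dashed, "a_m"] & F(L_m) \ar[r] \ar[d, "\alpha_{L_m}"] & F(R_m) \ar[r, "F(w_m)"] \ar[d, "\alpha_{R_m}"] & F(K)[1] \ar[d, dashed, "{a_m[1]}"] \\
G(K) \ar[r, "G(u_m)"] & G(L_m) \ar[r] & G(R_m) \ar[r, "G(w_m)"] & G(K)[1].
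\end{tikzcd}
\end{equation}
Fix an index $l$ at which (b) holds for $K' = K$. Then $a_l$ is the only map compatible with $u_l$, and we set $\alpha_K = a_l$. Given $u : K \to M$ with $M \in \cD_{n-1}$, use (a) to choose $m$ such that both $u$ and $u_l$ factor through $u_m$. Then $a_m$ is compatible with both. Hence $a_m = \alpha_K$, and $\alpha_K$ is compatible with $u$.

In particular, $\alpha_K$ does not depend on any choices. If $K \in \cD_{n-1}$, taking $u = \mathrm{id}_K$ shows that it is the map we already had.

\underline{Step 3:} $\alpha$ is natural on $\cD_n$.

Let $f : K' \to K$ be a morphism in $\cD_n$. Since $\alpha_K$ is compatible with $u_m$ and $\alpha_{K'}$ with $u_m f$, we have
\begin{equation*}
G(u_m) \circ \alpha_K \circ F(f) = \alpha_{L_m} \circ F(u_m f) = G(u_m) \circ G(f) \circ \alpha_{K'}.
\end{equation*}
By (b) we may cancel $G(u_m)$ for $m \gg 0$. Any natural extension of $\alpha$ to $\cD_n$ has the property in Step 2, so ours is the only one. This completes the induction: $\alpha$ extends uniquely from $\cD_0$ to $\cD_\infty = \bigcup_n \cD_n$.

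\underline{Step 4:} Shifts.

We identify $F(K[1])$ with $F(K)[1]$, and likewise for $G$, using the given structures of exact functors. The maps $\beta_K = \alpha_{K[-1]}[1]$ form a second natural transformation $F \to G$ on $\cD_\infty$. We claim that $\beta = \alpha$. By uniqueness, it is enough to check this on a vector bundle $B$. Take $n = 1$ and $K = B[-1]$ in Steps 1 and 2. Then $w_l$ is, up to sign, the surjection $B \otimes P_l \to B$. The right square of \eqref{eq:triangles} and naturality on $\cD_0$ give
\begin{equation*}
\beta_B \circ F(w_l) = G(w_l) \circ \alpha_{B \otimes P_l} = \alpha_B \circ F(w_l).
\end{equation*}
As $F$ is fully faithful, $\alpha_B^{-1}\beta_B = F(e)$ for an endomorphism $e$ of $B$ with $e w_l = w_l$. So $e = \mathrm{id}_B$, which proves the claim.

Finally, any $K \in D^b_{coh}(X)$ satisfies $K[-s] \in \cD_\infty$ for $s \gg 0$. By the claim, $\alpha_K = \alpha_{K[-s]}[s]$ is independent of such $s$. These isomorphisms are natural in $K$ and commute with shifts.
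\end{proof}

\begin{proof}[Proof of Theorem]
Proposition \ref{prop:kernel} gives $E \in D^b_{coh}(X \times Y)$ and an isomorphism between $F$ and $\Phi_E$ on vector bundles. Apply Proposition \ref{prop:extend} with $G = \Phi_E$.
\end{proof}

\end{document}
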